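# A short proof of the trace formula in sutured Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász and Zemke proved that the trace and cotrace cobordisms of a balanced sutured manifold induce the canonical trace and cotrace on sutured Floer homology. We give a much shorter proof. Counting triangles defines an action of Floer classes that commutes with handle attachments made away from the region where it acts. The argument of the Yoneda lemma then determines the cobordism maps from their values on a unit.

## 1. Introduction

We work over $\mathbb F=\mathbb F_2$. For a sutured manifold $M=(M,\Gamma)$, write $\bar M=(-M,\Gamma)$. If $(\Sigma,\alpha,\beta)$ is a diagram of $M$, then $(\Sigma,\beta,\alpha)$ is a diagram of $\bar M$ with the same generators. Declaring these to be dual bases gives the canonical perfect pairing
$$\langle\ ,\ \rangle\colon SFH(M)\otimes SFH(\bar M)\to\mathbb F .$$

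Juhász [J16] assigned a map $F_W$ to each cobordism $W$ of balanced sutured manifolds, using the contact gluing map of Honda, Kazez and Matić [HKM08]. The manifold $I\times M$, with the $I$-invariant contact structure on $-I\times\partial M$, gives two cobordisms
$$\Lambda_M\colon M\sqcup\bar M\to\emptyset,\qquad V_M\colon\emptyset\to\bar M\sqcup M .$$

**Theorem 1.** *For every balanced sutured manifold $M$, we have $F_{\Lambda_M}(x\otimes y)=\langle x,y\rangle$ and $F_{V_M}(1)=\sum_i e_i^*\otimes e_i$, where $(e_i)$ and $(e_i^*)$ are dual bases.*

We also prove the following two statements. The triangle cobordism $G_{\alpha\beta\gamma}$ is described in Section 5.

**Theorem 2.** *The triangle cobordism of an admissible balanced sutured triple $(\Sigma,\alpha,\beta,\gamma)$ induces the map that counts holomorphic triangles.*

**Corollary 3.** *If $W^\vee$ is obtained by turning a balanced cobordism $W$ around, then $F_{W^\vee}$ is dual to $F_W$.*

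Over a field, chain maps that agree on homology are chain homotopic, so we work on homology throughout.

### Previous work

Theorem 1 was conjectured in [J16, Conjecture 11.13]. Corollary 3 was proved there for special cobordisms. All three statements are due to Juhász and Zemke [JZ], and I know of no other proof of Theorem 1.

Their route to it occupies Sections 2–8 of [JZ], over a hundred pages. It rebuilds the gluing map from contact cell decompositions and proves a formula for compound stabilizations. It then computes the triangle cobordism map on doubled, weakly conjugated and amalgamated diagrams, together with the transition maps between them. Zemke's analogue for the graph TQFT [Z] also uses doubled diagrams. Leigon and Salmoiraghi [LS] gave a second proof of the contact handle formulas of [JZ], up to graded isomorphism.

### What is new

The contribution is the proof. Its main ingredient is a locality statement, Proposition 6. A class $x\in SFH(\Sigma,\alpha,\beta)$ acts on the Floer homology of manifolds containing the compression body $U_\beta$, replacing it by $U_\alpha$, and this action commutes with handles attached elsewhere. If $\Theta$ is the unit for the triangle product, Theorem 2 becomes the computation
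$$F_G(x\otimes z)=F_G\big(x\cdot(\Theta\otimes z)\big)=x\cdot F_G(\Theta\otimes z)=xz .$$

We need no contact cell decompositions, compound stabilizations or special diagrams. The only holomorphic curve we count is one embedded triangle.

The proof of Theorem 1 uses no result of [JZ], [Z] or [LS]. It borrows several ideas, which we reprove:

- The local count in Lemma 4 comes from [HKM09, Lemma 3.5].
- The comparison in Proposition 5 follows [JZ, §5] and [LS, §2].
- The handle decomposition of $G$, and the use of cyclic symmetry to pass from triangles to the trace, come from [JZ, §§7–8].
- The definition of the action is modelled on the 2-handle maps of [OS06].

Juhász and Zemke define the triangle cobordism by gluing four contact pieces and then derive its handle decomposition. We take that handle decomposition as the definition. Theorem 1 and Corollary 3 do not depend on comparing the two descriptions.

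## 2. Background

Our sutured manifolds have no closed components, and every component of $R_\pm$ has boundary. They need not be balanced, but we apply $SFH$ only when every component is balanced. If $M$ has an unbalanced component, then $SFH(M)=0$ and Theorem 1 is empty.

If $R_+(M_1)=R_-(M_2)$, write $M_1M_2$ for the sutured manifold obtained by stacking $M_2$ on $M_1$ along this surface. We absorb product factors $R\times I$ into their neighbours as collars. Recall that $SFH(R\times I)=\mathbb F$.

An *attaching set* $\alpha$ on a surface $\Sigma$ is a set of disjoint circles such that every component of $\Sigma\setminus\alpha$ meets $\partial\Sigma$. It determines a compression body $U_\alpha$ with $R_+=\Sigma$ and $R_-=R_\alpha$, the result of surgery along $\alpha$. Put
$$M_{\alpha\beta}=U_\alpha\bar U_\beta,\qquad H_{\alpha\beta}=SFH(M_{\alpha\beta}).$$
Diagrams are made admissible by the usual finger moves [J06].

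We use the following foundational facts. The definition of the gluing map is recalled in Section 3.

**(A) Naturality** [JTZ]. Any two Heegaard surfaces of a sutured manifold become isotopic after stabilizations, which can be performed next to the boundary. The groups of different diagrams are canonically identified. For a stabilization, the identification is $y\mapsto y\times c$, where $c$ is the new intersection point. Diffeomorphisms isotopic to the identity rel boundary act trivially.

**(B) Triangles** [OS04, §8], [J16, §5], [JTZ, §9]. Counting triangles gives an associative product $H_{\alpha\beta}\otimes H_{\beta\gamma}\to H_{\alpha\gamma}$, written $xy$. The canonical identifications for isotopies and handleslides are products with top-degree generators. Hence the product depends only on the three compression bodies, and the top generator $\Theta_\alpha\in H_{\alpha\alpha}$ is a two-sided unit. For $z\in H_{\gamma\alpha}$,
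$$\langle xy,z\rangle=\langle x,yz\rangle,\tag{1}$$
since both sides count the same triangles.

**(C) Functoriality** [J16, §§10–11]. The assignment $W\mapsto F_W$ respects identities, compositions and diffeomorphisms. It takes disjoint unions to tensor products.

**(D) Four-dimensional handles** [J16, §§6–8]. For a 1-handle, add a tube to the Heegaard surface with its feet in regions that meet the boundary. The tube carries two meridians, meeting in a top point $\theta^+$ and a bottom point $\theta^-$. The map is $x\mapsto x\times\theta^+$. The 3-handle map removes such a tube, sending $x\times\theta^-\mapsto x$ and $x\times\theta^+\mapsto0$.

For 2-handles along a framed link, join the link to $R_+$ by arcs, and take a diagram $(S,\delta,\varepsilon^\circ)$ of the complement of this bouquet. Complete $\varepsilon^\circ$ to $\varepsilon$ by adding meridians, and to $\varepsilon'$ by adding framing curves. The map is $y\mapsto y\,\Theta_{\varepsilon\varepsilon'}$, where $\Theta_{\varepsilon\varepsilon'}$ is the top generator.

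The composite $(\Lambda_M\sqcup\mathrm{id}_M)\circ(\mathrm{id}_M\sqcup V_M)$ is the identity cobordism. So (C) gives
$$(F_{\Lambda_M}\otimes\mathrm{id})\circ(\mathrm{id}\otimes F_{V_M})=\mathrm{id}_{SFH(M)}.\tag{2}$$
In particular, $F_{\Lambda_M}\ne0$ whenever $SFH(M)\neq0$.

### Three cobordisms from a compression body

Let $C$ be a compression body with $R_-(C)=R$ and $R_+(C)=S$. Apart from its vertical part, $\partial(I\times C)$ consists of $I\times R$, $I\times S$ and two copies of $C$. Thus $I\times C$ can be read as a special cobordism (one whose vertical boundary is an invariant collar) in three ways:
$$E_C\colon R\times I\to C\bar C,\qquad X_C\colon\bar CC\to S\times I,\qquad T_C\colon C\bar C\to R\times I.$$
We use the same letters when these are applied to part of a stack. For $C=U_\beta$ we write $E_\beta$, $X_\beta$, $T_\beta$.

These cobordisms depend only on $C$. If we write $C$ as $R\times I$ with 1-handles $h_i$ attached, then the $I\times h_i$ are handles of index 1 in $E_C$, index 2 in $X_C$, and index 3 in $T_C$. The doubled cocores of the $h_i$ are the belt spheres of $E_C$ and the attaching spheres of $T_C$. The doubled cores are the attaching circles of $X_C$. By (D),
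$$F_{E_\beta}(1)=\Theta_\beta,\qquad F_{T_\alpha}(u)=\langle u,\Theta_\alpha\rangle.\tag{3}$$
For the second formula, note that $F_{T_\alpha}$ extracts the coefficient of the bottom generator. This becomes the top generator when the two sets of curves are exchanged.

## 3. Contact handles

### A local count

At a crossing of two curves in a diagram, call a quadrant *outgoing* if a bigon starting at the crossing could occupy it, and *incoming* otherwise. For a domain, let $d$ be the sum of the two outgoing multiplicities minus the sum of the two incoming ones. For a triangle, $d=1$ at an input vertex, $d=-1$ at an output vertex, and $d=0$ at all other crossings.

Call a crossing a *contact point* if both outgoing quadrants lie in regions that meet the boundary of the surface.

Let $(S,\alpha,\beta,\gamma)$ be an admissible triple. Enlarge $S$ to $S^+$ by attaching bands, and extend the attaching sets by curves $\alpha_0,\beta_0,\gamma_0$. Suppose that a rectangle in $S^+\setminus S$ looks as follows.

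```
   γ0 \         0         / β0
    l' \                 / r'
  ------c'--------------θ------  α0
          \     m     /
      l     \       /     r
              \   /
                c
              /   \
            /   0   \
```

Assume that the two regions marked $0$ meet $\partial S^+$, and that the top and bottom quadrants at $c$ are outgoing. Then $c$ and $c'$ are contact points, while the outgoing quadrants at $\theta$ are the left and right ones. In particular, if $\alpha_0$ is a translate of $\beta_0$ meeting it twice, then $\theta$ is their top intersection point.

**Lemma 4.** *The enlarged triple is admissible, and on generators*
$$(x\times\theta)(y\times c)=(xy)\times c'.$$

*Proof.* Take a nonnegative domain with these inputs, and name its multiplicities as in the picture. The conditions at $c$, $\theta$ and $c'$ are
$$m-l-r=1,\qquad m+r'-r=1,\qquad m+l'-l\in\{0,1\}.$$
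The first two give $l+r'=0$. Hence $l=r'=0$ and $m=r+1$. The third then gives $m=1$ and $l'=r=0$, and shows that $c'$ is an output vertex.

The new curves have no other vertices, so the boundary of the domain does not run along them outside the rectangle. The domain is therefore the disjoint union of the small triangle and a domain of the old triple. The small triangle has index zero and a unique holomorphic representative. This proves the formula.

For a nonnegative periodic domain, the three expressions vanish, which forces all five multiplicities to vanish. The domain then comes from the old triple, so it is zero. ∎

Reversing the orientation of the surface and the order of the attaching sets preserves the complexes and reverses products. We call this *mirroring*. It gives a version of Lemma 4 with the two inputs exchanged.

### The handle formulas

A contact 1-handle is attached at two points of the sutures. A contact 2-handle is attached along a circle $\ell=\ell_-\cup\ell_+$ that meets the sutures twice, where $\ell_\pm\subset R_\pm$. A contact handle $h$, together with an invariant collar of $\partial M$, is the vertical boundary of a cobordism $M\to M\cup h$ with no four-dimensional handles. By definition [J16], its map $F_h$ is the gluing map of [HKM08]. As in [J16], the contact structure is positive for the orientation of $-M$.

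Let $(S,\alpha,\beta)$ be any admissible diagram of $M$.

- For a 1-handle, attach a band to $S$ at the two feet. Set $\sigma_h(y)=y$.
- For a 2-handle, lift $\ell_-$ and $\ell_+$ to arcs $\lambda_-\subset S\setminus\alpha$ and $\lambda_+\subset S\setminus\beta$. Attach a band $B$ at their ends. Close the arcs through $B$ to curves $\alpha_0$ and $\beta_0$ that cross once in $B$, at a contact point $c$. Set $\sigma_h(y)=y\times c$.

Both constructions give diagrams of $M\cup h$. In the second case, this is because a contact 2-handle is the union of the product 1-handle $B\times I$ and two ordinary 2-handles attached along $\alpha_0$ and $\beta_0$.

The map $\sigma_h$ is a chain map. For a 1-handle, domains vanish on the band. For a 2-handle, a nonnegative domain starting at $y\times c$ has $d\ge0$ at $c$, so it vanishes near $c$ and is a domain of the old diagram. The same argument shows that the new diagram is admissible.

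**Proposition 5.** $F_h=\sigma_h$.

*Proof.* We first show that $\sigma_h$ is independent of the diagram and the lifts. For a 1-handle this is clear, since the band changes none of the counts that define the transition maps.

For a 2-handle, $\sigma_h$ commutes with ambient isotopies rel boundary and with stabilizations next to the boundary away from the arcs. By (A), we may therefore fix $S$. Two lifts of $\ell_-$ differ by isotopies and slides over $\alpha$, and likewise for $\ell_+$. So any two choices are connected, through admissible diagrams, by small isotopies and by handleslides over old curves, all outside $B$.

Consider one such move of $\alpha\cup\alpha_0$. Perturb the resulting curves so that each meets its predecessor twice, and so that in $B$ they are as in Lemma 4. The transition maps before and after attaching $h$ are multiplication by the top generators $\Theta$ and $\Theta\times\theta$. Lemma 4 says that $\sigma_h$ intertwines them. Moves of $\beta\cup\beta_0$ are handled by mirroring.

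It remains to compare $F_h$ with $\sigma_h$ on one diagram. The gluing map $\Phi_Z$ of a contact layer $Z$ without isolated components is defined in [HKM08, §4] from three choices:

1. A suitable diagram of $M$, with auxiliary data in an invariant collar of $\partial M$.
2. A Legendrian graph $K$ in the rest of $Z$, with ends on the sutures. Its neighbourhood and the complement of that neighbourhood must be product disc decomposable, so they form a partial open book. Each component of $K$ must meet the outgoing sutures at least twice.
3. Arcs in the page that complete the arcs from (1) to a basis.

By the usual partial open book recipe, each arc in (3) contributes two curves and a contact point. The map $\Phi_Z$ appends these contact points to a generator. It is independent of the choices, and it is the identity if $Z$ is an invariant collar [HKM08, §5 and Theorem 6.1].

Make these choices for an invariant collar $Z$, and attach $h$ away from the ends of $K$. We extend the choices to $Z\cup h$, keeping (1) fixed.

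If $h$ is a 1-handle, keep the same graph and arcs. The cocore of $h$ is one more product disc in the complement of the graph. The page and the Heegaard surface each gain a band.

If $h$ is a 2-handle, add its Legendrian cocore to $K$. The complement of the neighbourhood of the graph is unchanged, so the page is unchanged. The monodromy is extended to a strip around one of $\ell_\pm$, which it carries to a strip around the other. Add the core of the first strip to the basis. The diagram then gains exactly the band $B$, the curves $\alpha_0,\beta_0$, and the contact point $c$.

In both cases, $F_h=\Phi_{Z\cup h}=\sigma_h\circ\Phi_Z=\sigma_h$. ∎

## 4. Locality of the triangle product

Fix an admissible balanced diagram $(\Sigma,\alpha,\beta)$ and a class $x\in H_{\alpha\beta}$.

Let $N$ be a sutured manifold with an oriented embedding of $\Sigma$ in the interior of $R=R_-(N)$, such that every component of $R\setminus\Sigma$ meets $\partial R$. When $R$ is itself a copy of $\Sigma$, we shrink $\Sigma$ slightly. Let $N_\alpha$ and $N_\beta$ be obtained by attaching three-dimensional 2-handles along $\alpha$ and $\beta$, respectively. Assume that they are balanced. We define a map
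$$SFH(N_\beta)\to SFH(N_\alpha),\qquad y\mapsto x\cdot y.$$

A diagram $(S,\delta,\varepsilon)$ of $N$ presents $S$ as $R$ with tubes added, the curves $\delta$ being their meridians. Call it *adapted* if the feet of the tubes avoid $\Sigma$, so that $\Sigma\subset S\setminus\delta$. Every Heegaard surface carries an adapted diagram, since we can slide the feet off $\Sigma$.

Given an adapted diagram, let $\delta'$ be a small translate of $\delta$, with top intersection point $\theta_\delta$. Set
$$x\cdot y=(x\times\theta_\delta)\,y,$$
where the product is taken in the triple $(S,\ \alpha\cup\delta',\ \beta\cup\delta,\ \varepsilon)$. This triple can be made admissible by moving only $\varepsilon$.

**Proposition 6 (Locality).** *The map $y\mapsto x\cdot y$ has the following properties.*

*(a) It is independent of the adapted diagram.*

*(b) It commutes with the maps of contact 1- and 2-handles attached to $N$ away from $\Sigma$.*

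*(c) It commutes with the map of four-dimensional 2-handles attached along a framed link in the interior of $N$.*

*Proof.* (a) First fix $S$, and let $C\subset N$ be the compression body between $R$ and $S$. The three compression bodies of the triple depend only on $S$. By (B), it suffices to show that the class $x\times\theta_\delta$ depends only on $S$.

The diagrams $(\Sigma,\alpha,\beta)$ and $(R,\alpha,\beta)$ have the same complex, because every component of $R\setminus\Sigma$ meets $\partial R$. Apply $E_C$ to a product neighbourhood of the Heegaard surface $R$ in the manifold defined by $(R,\alpha,\beta)$. The feet of its 1-handles lie in regions meeting the boundary, so (D) gives
$$x\times\theta_\delta=F_{E_C}(x).$$
The right side depends only on $C$.

An ambient isotopy of $N$ rel boundary carries the whole construction along, and it acts trivially on $SFH(N_\alpha)$ and $SFH(N_\beta)$.

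By (A), it remains to consider a stabilization next to $\partial S$, outside $\Sigma$. It adds curves $\delta_0$ and $\varepsilon_0$ meeting in a point $c$. Place the translate $\delta_0'$ so that $(\delta_0',\delta_0,\varepsilon_0)$ is as in Lemma 4. That lemma gives
$$(x\times\theta_\delta\times\theta)(y\times c)=\big((x\times\theta_\delta)\,y\big)\times c',\tag{4}$$
which is invariance under the stabilization.

(b) Use Proposition 5. A contact 1-handle adds a band to $S$ and changes no count.

For a contact 2-handle $h$, take an adapted diagram whose feet also avoid $\ell_-$, and let $\lambda_-=\ell_-$. Let $\delta_0$ and $\varepsilon_0$ be the curves obtained by closing $\lambda_-$ and $\lambda_+$ through the band $B$. Since $\delta_0$ misses $\Sigma$, the diagram $(S\cup B,\delta\cup\delta_0,\varepsilon\cup\varepsilon_0)$ of $N\cup h$ is adapted. For the same reason, these curves compute $F_h$ on both $N_\alpha$ and $N_\beta$. Lemma 4 gives (4) again, which now reads $x\cdot F_h(y)=F_h(x\cdot y)$.

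(c) Choose the bouquet inside $N$, and take an adapted diagram of its complement. As in (D), this gives adapted diagrams $(S,\delta,\varepsilon)$ and $(S,\delta,\varepsilon')$ before and after surgery. On both $N_\alpha$ and $N_\beta$, the 2-handle map is right multiplication by $\Theta_{\varepsilon\varepsilon'}$. By associativity, it commutes with left multiplication by $x\times\theta_\delta$. ∎

For $N=\bar U_\gamma$, the adapted diagram $(\Sigma,\emptyset,\gamma)$ shows that $x\cdot y=xy$. More generally, for $N=\bar U_\gamma\sqcup M$ with $M$ balanced,
$$x\cdot(y\otimes z)=(xy)\otimes z.\tag{5}$$
Indeed, the triple is a disjoint union, and on the second part we multiply by the unit.

Mirroring exchanges $R_-$ and $R_+$, and it preserves the four-dimensional 1-handle formula and the formulas for $\sigma_h$. So when $\Sigma\subset R_+(N)$, the same proof gives a right action satisfying (a), (b) and the mirror of (5). We will not need (c) for the right action.

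## 5. The triangle cobordism

### Joining two manifolds

Suppose $R_+(M_1)=R=R_-(M_2)$. We define a cobordism $J\colon M_1\sqcup M_2\to M_1M_2$ made of contact handles.

Shrink $R$ slightly, and then push one small finger of each boundary circle back across the suture. Call the result $R'$, and regard it as a subsurface of both $\partial M_1$ and $\partial M_2$. It is a union of discs $D_i$, one around each finger, and bands disjoint from the sutures. Attach $I\times R'$ to $M_1\sqcup M_2$ in two stages.

1. Attach each $I\times D_i$ as a contact 1-handle whose two dividing arcs make a half turn around $I\times\partial D_i$. The sense of the turn is the one given by edge-rounding in Lemma 7. It plays no other role.
2. If $\lambda$ is the core of a band, then $\partial(I\times\lambda)$ now meets the sutures twice, once on each component of $I\times\partial\lambda$. Attach $I\times(\text{band})$ as a contact 2-handle.

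To identify the outgoing sutures, write a component of $\partial R'$ as a loop $uv$, where $u\subset R$ and $v$ is the tip of the finger. The annulus $I\times uv$ carries two arcs of the new suture, one over $u$ and one over $v$, each joining the two ends of the annulus. They alternate with the remaining arcs of the two old sutures, which are both parallel to $u$. The four arcs form one circle, which projects to
$$u\,u^{-1}v^{-1}u^{-1}\simeq(uv)^{-1}.$$
So the new sutures are parallel to $\partial R$. Straightening them within an annular neighbourhood identifies the outgoing end with $M_1M_2$.

This construction meets $R_-(M_1)$ and $R_+(M_2)$ only in collars of their boundaries.

Since $M_{\alpha\beta}M_{\beta\gamma}=U_\alpha(\bar U_\beta U_\beta)\bar U_\gamma$, we can now define the triangle cobordism as
$$G_{\alpha\beta\gamma}=X_\beta\circ J\colon\ M_{\alpha\beta}\sqcup M_{\beta\gamma}\to M_{\alpha\gamma}.$$

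### Factoring the trace

**Lemma 7.** *Let $M=M_{\alpha\beta}$. There is a cobordism $W_0\colon R_\alpha\times I\to\emptyset$ such that*
$$\Lambda_M=W_0\circ T_\alpha\circ G_{\alpha\beta\alpha}.$$

*Proof.* We first find the handles of $J$ inside the invariant contact manifold $I\times\partial M$, with $R=R_\beta$. We use Legendrian realization, Giroux's criterion and edge-rounding [H, §3].

By Legendrian realization, we may assume that the discs $D_i$ and a slightly enlarged copy of $R'$ have Legendrian boundary. The dividing set of that copy has no closed curves, so its product with $I$ is tight by Giroux's criterion.

Each $I\times D_i$ is a standard neighbourhood of a Legendrian arc $I\times\{p_i\}$, with $p_i\in\Gamma$. It is therefore a contact 1-handle. Edge-rounding turns its dividing arcs by a quarter turn at each end, in the same sense. This is the half turn in the definition of $J$.

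Each disc $I\times\lambda$ lies in a tight region, and its boundary meets the dividing set twice. After Legendrian realization and a perturbation, it is a convex disc with one dividing arc. Its neighbourhood is then a contact 2-handle.

Now build $M$ downwards from $R_\beta$. It consists of a collar of $R_\beta$, the 1-handles of $U_\beta$, the 2-handles along $\alpha$, and a collar of $R_\alpha$. Multiply these four pieces by $I$, working relative to $\partial I\times M$. The first three become $J$, $X_\beta$ and $T_\alpha$. The fourth, with the contact structure on the remaining part of $I\times\partial M$, is $W_0$. ∎

We never need to identify the contact structure of $W_0$, because $F_{W_0}\colon\mathbb F\to\mathbb F$ is a scalar.

### The unit

**Lemma 8.** *For $z\in H_{\beta\gamma}$, we have $F_{G_{\beta\beta\gamma}}(\Theta_\beta\otimes z)=z$.*

*Proof.* Let $P=R_\beta\times I$. For any balanced $M$ with $R_-(M)=R_\beta$, define
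$$b\colon SFH(M)\to SFH(PM)=SFH(M),\qquad b(z)=F_J(1\otimes z).$$
We show that $b$ is the identity on $H_{\beta\gamma}$ in three steps.

First take $M=P$. Lemma 7, applied to a diagram with no curves, shows that $F_{\Lambda_P}$ factors through $F_J$. It is nonzero by (2), so $b(1)=1$.

Next, $J$ commutes with four-dimensional handles attached in the interior, because both orders give the same cobordism. By (3),
$$b(\Theta_\beta)=b\big(F_{E_\beta}(1)\big)=F_{E_\beta}\big(b(1)\big)=\Theta_\beta.$$

Finally, apply the right-hand version of Proposition 6(b) to $N=P\sqcup U_\beta$, with $\Sigma\subset R_+(U_\beta)$. For $z\in H_{\beta\gamma}$ it gives
$$b(z)=b(\Theta_\beta z)=b(\Theta_\beta)\,z=z.$$

Now write $\Theta_\beta=F_{E_\beta}(1)$ in $F_{G_{\beta\beta\gamma}}(\Theta_\beta\otimes z)$, and attach these 1-handles after $J$. The result is the image of $b(z)=z$ under
$$P\,U_\beta\bar U_\gamma\ \xrightarrow{\ E_\beta\ }\ U_\beta\bar U_\beta U_\beta\bar U_\gamma\ \xrightarrow{\ X_\beta\ }\ U_\beta\bar U_\gamma .$$

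In the middle manifold, the belt spheres of $E_\beta$ are the doubled cocores in the first two factors. The attaching circles of $X_\beta$ are the doubled cores in the second and third factors. The $i$th circle meets the $i$th sphere once and misses the others, so the handles cancel.

The cancellation takes place below the Heegaard surface $\Sigma$ of $M_{\beta\gamma}$. The composite is therefore the mapping cylinder of a diffeomorphism that fixes the diagram $(\Sigma,\beta,\gamma)$ pointwise. Such a diffeomorphism induces the identity on $H_{\beta\gamma}$. ∎

## 6. Proofs of the main results

*Proof of Theorem 2.* Let $N=\bar U_\beta\sqcup M_{\beta\gamma}$, with $\Sigma\subset R_-(\bar U_\beta)$. Join its two parts along $R_\beta$, and then apply $X_\beta$. This turns $N$ into $\bar U_\gamma$, using only handles covered by Proposition 6. On $N_\alpha$ these handles form $G_{\alpha\beta\gamma}$, and on $N_\beta$ they form $G_{\beta\beta\gamma}$.

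Let $x\in H_{\alpha\beta}$ and $z\in H_{\beta\gamma}$. By (5), Proposition 6 and Lemma 8,
$$F_{G_{\alpha\beta\gamma}}(x\otimes z)=F_{G_{\alpha\beta\gamma}}\big(x\cdot(\Theta_\beta\otimes z)\big)=x\cdot F_{G_{\beta\beta\gamma}}(\Theta_\beta\otimes z)=xz.\qquad∎$$

*Proof of Theorem 1.* We may assume $SFH(M)\neq0$. Write $M=M_{\alpha\beta}$, and let $\kappa=F_{W_0}(1)\in\mathbb F$. By Lemma 7, Theorem 2, (3) and (1),
$$F_{\Lambda_M}(x\otimes y)=\kappa\,\langle xy,\Theta_\alpha\rangle=\kappa\,\langle x,y\,\Theta_\alpha\rangle=\kappa\,\langle x,y\rangle .$$
By (2), this map is nonzero, so $\kappa=1$.

Write $F_{V_M}(1)=\sum_i e_i^*\otimes v_i$. Evaluating (2) on $e_j$ gives $v_j=e_j$. ∎

*Proof of Corollary 3.* Let $W\colon M\to M'$. The composites
$$\Lambda_{M'}\circ(W\sqcup\mathrm{id}_{\bar M'})\qquad\text{and}\qquad\Lambda_M\circ(\mathrm{id}_M\sqcup W^\vee)$$
are both $W$ with collars added, read as a cobordism $M\sqcup\bar M'\to\emptyset$. Theorem 1 therefore gives $\langle F_Wx,y\rangle=\langle x,F_{W^\vee}y\rangle$. ∎
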